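\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Risk}{\mathrm{R}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\ed}{\mathsf{e}}
\newcommand{\eqDef}{\triangleq}
\newcommand{\SBM}{$\mathtt{SBM}$}
\newcommand{\hSBM}{$\mathtt{hSBM}$}
\newcommand{\mle}{\widehat{\sigma}_{\mathrm{ML}}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{A Short Proof of the Minimax Rate of\\ Hypergraph Community Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, the minimax theorem of Chien, Lin and Wang for the $d$-wise hypergraph stochastic block model ($d$-{\hSBM}) is given a short, self-contained proof. The theorem says that the minimax mismatch ratio is $\exp(-(1+o(1))J)$, where $J$ is a weighted sum of R\'enyi divergences of order $1/2$. For achievability, we bound one exponential moment of the number of errors of the maximum likelihood estimator. Swapping two nodes reduces the analysis of distant assignments to that of nearby ones, so misclassification patterns never have to be enumerated. For the converse, we freeze half of every community and bound the error of a one-node test by Jensen's inequality. No random matrix estimate or large deviation theorem is used. With $k$ communities, the proof needs only $J/\log k\to\infty$ in place of $J/(k^d\log k)\to\infty$, and it needs no condition on the gaps between the connecting probabilities. It also applies to weighted hypergraphs. The estimator is not computationally efficient.
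\end{abstract}

\section{Introduction}
\label{sec:intro}

Community detection asks for a hidden partition of $n$ nodes into $k$ groups, given the interactions among the nodes. In the stochastic block model ({\SBM}) \cite{HLL}, the interactions are independent random edges, and an estimator is judged by its \emph{mismatch ratio}, the fraction of nodes that it misclassifies. Zhang and Zhou \cite{ZZ} determined the minimax mismatch ratio of {\SBM}, and Gao, Ma, Zhang and Zhou \cite{GMZZ17} attained the same rate efficiently.

When each interaction involves $d$ nodes, the corresponding model is the $d$-wise hypergraph stochastic block model ($d$-{\hSBM}) \cite{GD}. Chien, Lin and Wang \cite{CLW} found its minimax mismatch ratio for every fixed $d$, with $k$ allowed to grow. Their upper bound comes from spectral clustering followed by local refinement. Their lower bound combines a global-to-local lemma from \cite{ZZ} with a large deviation theorem of Rozovsky.

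In this paper, we prove their theorem from first principles. The contributions are the following.
\begin{itemize}
\item We prove the Main Theorem of \cite{CLW} in full. The proof consists of four short lemmas and one application of the binomial theorem.
\item The same proof works under weaker hypotheses. For bounded divergences, it also gives the exponent that \cite{CLW} conjectures for weighted hypergraphs.
\end{itemize}

We analyze the maximum likelihood estimator (MLE) directly. This requires a lower bound on the Bhattacharyya distance between the laws of any two assignments. For nearby assignments, it suffices to count the hyperedges with exactly one misclassified node. For distant ones, a hyperedge may contain many misclassified nodes, in a number of patterns that grows quickly with $d$. The following observation avoids these patterns. If $\tau$ puts two nodes together and $\sigma$ separates them, then swapping the two nodes fixes $\tau$ and moves $\sigma$ to a \emph{nearby} assignment. By the triangle inequality, $\sigma$ and $\tau$ must differ substantially on the hyperedges through these two nodes. Summing over disjoint pairs of this kind gives the bound.

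\subsection*{Related Works}
The closest earlier argument is that of \cite{ZZ} for graphs, carried to $d=3$ in \cite{LCW17}. From it we take the plan of applying a Chernoff bound to each competitor of the truth, grouping the competitors by distance, and treating near and far ones separately. Other graph models are treated by maximum likelihood in \cite{GMZZ18,ADL,DLGT}. For hypergraphs, the case of constant $k$ appears in \cite{CLW18}, and exact recovery thresholds appear in \cite{KBG,ZT}. Dumitriu and Wang \cite{DW} obtain optimal mismatch ratios for general non-uniform models with boundedly many communities, again by spectral initialization and refinement. Apart from \cite{CLW}, we know of no proof that covers both general $d$ and growing $k$.

Several other ingredients have precedents. Choi, Wolfe and Airoldi \cite{CWA} count errors in graphs through disjoint pairs of wrongly merged nodes, and a triangle inequality between rows is standard in the analysis of $k$-means \cite{LR}. Passing from an exponential moment to a risk bound is familiar from density estimation \cite{BC,TZ}. In the converse, freezing labels to remove the permutation from the loss comes from \cite{GMZZ18} (see also \cite{GM}), and the sum over nodes is Assouad's method \cite{Assouad}. The change of measure goes back to \cite{SGB}, and is used with a second moment bound for graphs in \cite{ADL}. What we add is the swap, which derives the far estimate from the near one for all $d$ and $k$, and an arrangement of these tools that needs no analysis of separate regimes.

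Section~\ref{sec:formu} sets up the model, and Section~\ref{sec:prior} defines the exponent. Section~\ref{sec:main} states the theorem. Achievability is proved in Section~\ref{sec:theo} and the converse in Section~\ref{sec:conv}, with the four lemmas proved in the appendices. Section~\ref{sec:disc} treats weighted hypergraphs.

\subsection*{Notations}
\begin{itemize}
\item $[n]\eqDef\{1,\ldots,n\}$, $\mathcal{S}_k$ is the group of permutations of $[k]$, and $\dH$ is the Hamming distance.
\item As in \cite{CLW}, $f\asymp g$ means $f/g\to1$, and $f\approx g$ means that $f/g$ and $g/f$ are bounded.
\item A law is identified with its probability mass function, and $\int$ denotes summation over the sample space.
\item In the phrase ``for large $n$'', the threshold never depends on the assignments under consideration.
\end{itemize}

\section{Problem Formulation}
\label{sec:formu}

\subsection{Community Relations}
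Fix $d\ge2$. An \emph{assignment} is a map $\sigma:[n]\to[k]$, where $k\ge2$. A \emph{hyperedge} is a $d$-element subset $\ed$ of $[n]$. List the multiplicities of the labels on $\ed$ in decreasing order, padded with zeros to length $d$. The possible lists $\bm h_1,\ldots,\bm h_{\kappa_d}$ define the \emph{community relations} $r_1,\ldots,r_{\kappa_d}$, running from all labels equal to all labels different. We write $\sigma[\ed]=i$ if $\ed$ has relation $r_i$ under $\sigma$.

\subsection{Random Hypergraph Model}
Let $\bm p=(p_1,\ldots,p_{\kappa_d})\in(0,1)^{\kappa_d}$ and $f_i\eqDef\mathrm{Ber}(p_i)$. The observation $\mathbf A=(A_\ed)$ has law
\[
P_\sigma(\mathbf A)=\prod_\ed f_{\sigma[\ed]}(A_\ed).
\]
With $n'\eqDef\lfloor n/k\rfloor$, the approximately equal-sized parameter space is
\[
\Theta\eqDef\Theta_d^0(n,k,\bm p,\eta)\eqDef\big\{\sigma:\ (1-\eta)n'\le|\sigma^{-1}(t)|\le(1+\eta)n'\ \ \forall t\in[k]\big\}.
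\]
The parameters $k,\bm p,\eta$ may depend on $n$. Throughout, $1/n'\le\eta=o(1)$, and in particular $n'\to\infty$.

\begin{remark}
This is the setting of \cite{CLW}. There, $\eta\ge1/n'$ is assumed in Section~II-B, and Appendix~B spells out that approximately equal sizes are sizes $(1\pm o(1))n'$. For fixed $\eta>0$ the exponent is different, already when $d=2$ and $k=3$ \cite[Theorem~2.1]{ZZ}.
\end{remark}

\subsection{Performance Measure}
The mismatch ratio, the risk and the minimax risk are
\[
\ell(\tau,\sigma)\eqDef\frac1n\min_{\pi\in\mathcal S_k}\dH(\pi\circ\tau,\sigma),\qquad
\Risk_\sigma(\widehat\sigma)\eqDef\E_\sigma\ell(\widehat\sigma,\sigma),\qquad
\Risk_d^*\eqDef\inf_{\widehat\sigma}\max_{\sigma\in\Theta}\Risk_\sigma(\widehat\sigma).
\]
Relabelings are isometries for $\dH$, so $\ell$ is symmetric and satisfies the triangle inequality.

\section{Prior Works}
\label{sec:prior}

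The known exponents are built from the R\'enyi divergences of order $1/2$,
\[
I(i,j)\eqDef I_{p_ip_j}\eqDef-2\log\int\sqrt{f_if_j}.
\]
For $d=2$ the exponent is $n'I(1,2)$ \cite{ZZ}. For $d=3$ it is $\binom{n'}{2}I(1,2)+(k-2)(n')^2I(2,3)$ \cite{LCW17}. The weights for general $d$ come from the following count.

Take a set $W$ of labeled nodes, of which $s_t$ have label $t$. Take also a node $v\notin W$ and two labels $a\ne b$. For $i\ne j$, consider the hyperedges formed by $v$ and $d-1$ nodes of $W$ that have relation $r_i$ when $v$ is labeled $a$, and relation $r_j$ when $v$ is labeled $b$. Grouping them by the number $c_t$ of nodes of $W$ with each label $t$, we see that their number is
\begin{equation}
\label{eq:count}
\sum_{\bm c}\ \prod_{t=1}^k\binom{s_t}{c_t}.
\end{equation}
Here $\bm c$ ranges over a set of nonnegative integer vectors with sum $d-1$, and this set does not depend on $s_1,\ldots,s_k$. So \eqref{eq:count} is nondecreasing in every $s_t$.

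The weight $m_{r_ir_j}$ of \cite{CLW} is \eqref{eq:count} for certain sizes $s_t\in\{n'-1,n',n'+1\}$; we allow any such sizes. The exponent is
\begin{equation}
\label{eq:J}
J\eqDef\sum_{i<j}m_{r_ir_j}I(i,j).
\end{equation}
In \cite{CLW} the sum runs over the set $\mathcal N_d$ of pairs $(r_i,r_j)$ with $i<j$ and $\|\bm h_i-\bm h_j\|_1=2$. This is the same sum. Indeed, relabeling one node moves the vector of label counts by $2$ in $\ell_1$, sorting does not increase $\ell_1$ distances, and distinct lists are at distance at least $2$.

Let $m_{ij}(s)$ be the value of \eqref{eq:count} when every $s_t$ equals $s$. By the symmetry of the labels it does not depend on $(a,b)$, and exchanging $a$ and $b$ gives $m_{ij}(s)=m_{ji}(s)$. Put
\begin{equation}
\label{eq:Js}
J_s\eqDef\frac12\sum_{i\ne j}m_{ij}(s)I(i,j),\qquad\text{so that}\qquad J_{n'-1}\le J\le J_{n'+1}.
\end{equation}
For $0\le c<d\le s\le n'+1$, comparing factors gives $\binom sc\ge\big(\frac{s-d}{n'+1}\big)^c\binom{n'+1}{c}$. Hence \eqref{eq:count} yields
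\begin{equation}
\label{eq:stable}
J_s\ge\Big(\frac{s-d}{n'+1}\Big)^{d-1}J_{n'+1}\qquad(d\le s\le n'+1).
\end{equation}
We need nothing more about the weights.

\begin{example}[$d=3$]
We have $m_{12}(s)=\binom s2$, from two nodes with label $a$. We have $m_{23}(s)=(k-2)s^2$, from one node with label $a$ and one with a label outside $\{a,b\}$. Finally, $m_{13}(s)=0$.
\end{example}

\section{Main Contribution}
\label{sec:main}

The result to be proved is the following.

\begin{mainthm}[Chien, Lin and Wang \cite{CLW}]
Let $p_i=a_i/n^{d-1}$, where $a_i=\Omega(1)$ and $a_i\approx a_j$ for all $i,j$. Assume that
\begin{equation}
\label{eq:old}
\frac{J}{k^d\log k}\to\infty
\qquad\text{and}\qquad
\frac{J}{k^d\max_{(r_i,r_j)\in\mathcal N_d}\frac{p_1-p_{\kappa_d}}{p_i-p_j}}\to\infty,
\end{equation}
where the second condition may be omitted if $k$ is constant. Then $\log\Risk_d^*\asymp-J$.
\end{mainthm}

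We prove it in a stronger form. Let
\[
K\eqDef\max_{i,j}e^{I(i,j)/2}.
\]

\begin{theorem}
\label{thm:general}
If $K=O(1)$ and $J/\log k\to\infty$, then $\log\Risk_d^*\asymp-J$.
\end{theorem}

Since $k\ge2$, the hypothesis forces $J\to\infty$. So Theorem~\ref{thm:general} is the combination of Theorems~\ref{thm:upper} and~\ref{thm:lower} below.

\begin{proof}[Proof of the Main Theorem]
If $p_j\le p_i$, then
\[
e^{-I(i,j)/2}=\sqrt{p_ip_j}+\sqrt{(1-p_i)(1-p_j)}\ge1-(p_i-p_j)\ge p_j/p_i .
\]
Thus $K\le\max_{i,j}a_i/a_j=O(1)$. The first condition in \eqref{eq:old} gives $J/\log k\to\infty$, and Theorem~\ref{thm:general} applies.
\end{proof}

\subsection{Implications to Exact Recovery}
A nonzero mismatch ratio is at least $1/n$. Under the hypotheses of Theorem~\ref{thm:general}, Markov's inequality and Theorem~\ref{thm:upper} therefore bound the probability that the MLE makes any error by $ne^{-(1-o(1))J}$. This tends to zero if $\liminf J/\log n>1$.

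\subsection{Comparison with \cite{CLW} and \cite{ZZ}}
The achievability proof in \cite{CLW} uses concentration of a trimmed random matrix with dependent entries, an eigenvalue estimate, the Davis--Kahan theorem, a clustering routine, parameter estimation, leave-one-out refinement and a consensus step. None of these appears here. That proof also leaves an additive term of order $n^{-(1+\delta)}$ in the risk, which exceeds $e^{-J}$ when $J/\log n$ is large. Our bound has no such term.

On the other hand, the algorithm of \cite{CLW} runs in polynomial time and does not use $\bm p$. These properties are not part of the Main Theorem, and we do not reprove them.

For $d=2$, our condition $J/\log k\to\infty$ is that of \cite{ZZ}. Even in this case the proof saves steps. It does not split into cases according to the size of $J/\log n$, and it does not need the global-to-local lemma.

\section{Theoretical Guarantees}
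\label{sec:theo}

The vector $\bm p$ is fixed on $\Theta$, so an estimator may use it. Let
\[
\mle\in\argmax_{\tau\in\Theta}P_\tau(\mathbf A),
\]
with ties broken by a fixed ordering of $\Theta$.

\begin{theorem}
\label{thm:upper}
Suppose $K=O(1)$ and $J/\log k\to\infty$. For every fixed $\varepsilon\in(0,\frac12]$ and large $n$,
\[
\max_{\sigma\in\Theta}\Risk_\sigma(\mle)\le4k\,e^{-(1-\varepsilon)J}.
\]
Consequently $\Risk_d^*\le e^{-(1-o(1))J}$.
\end{theorem}

Define the Bhattacharyya distance between two assignments by
\[
D(\sigma,\tau)\eqDef\sum_\ed D_\ed(\sigma,\tau),\qquad D_\ed(\sigma,\tau)\eqDef\tfrac12I(\sigma[\ed],\tau[\ed])\ge0.
\]
By independence, $\int\sqrt{P_\sigma P_\tau}=e^{-D(\sigma,\tau)}$. We need two deterministic lemmas, proved in Appendices~\ref{app:near} and~\ref{app:far}. The first has the sharp constant and applies to nearby assignments.

\begin{lemma}
\label{lma:near}
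Fix $\varepsilon\in(0,\frac12]$ and put $\delta\eqDef\varepsilon/(2d)$. For large $n$, all $\sigma,\tau\in\Theta$ with $\dH(\sigma,\tau)\le\delta n'$ satisfy
\[
D(\sigma,\tau)\ge(1-\varepsilon)J\,\dH(\sigma,\tau).
\]
\end{lemma}

The second loses a constant factor and applies to all assignments.

\begin{lemma}
\label{lma:far}
For large $n$, all $\sigma,\tau\in\Theta$ satisfy
\[
D(\sigma,\tau)\ge\frac{J}{8dK}\,n\ell(\sigma,\tau).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix the truth $\sigma\in\Theta$. Let $M\eqDef n\ell(\mle,\sigma)$, and let $\mathcal T$ be the set of $\tau\in\Theta$ with $\dH(\tau,\sigma)=n\ell(\tau,\sigma)$. Relabeling preserves $\Theta$ and the likelihood. So the best relabeling $\tau$ of $\mle$ lies in $\mathcal T$, and it has $\dH(\tau,\sigma)=M$ and $P_\tau(\mathbf A)\ge P_\sigma(\mathbf A)$. Therefore
\[
e^M\le\sum_{\tau\in\mathcal T}e^{\dH(\tau,\sigma)}\sqrt{P_\tau(\mathbf A)/P_\sigma(\mathbf A)}.
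\]
Taking expectations and using Jensen's inequality, we get
\begin{equation}
\label{eq:moment}
e^{\E_\sigma M}\le\sum_{\tau\in\mathcal T}e^{\dH(\tau,\sigma)-D(\sigma,\tau)}.
\end{equation}

At most $\binom nmk^m$ assignments are at Hamming distance $m$ from $\sigma$. By Lemma~\ref{lma:near} and the binomial theorem, the terms of \eqref{eq:moment} with $m\le\delta n'$ sum to at most
\[
\big(1+ke^{1-(1-\varepsilon)J}\big)^n\le e^x,\qquad x\eqDef nk\,e^{1-(1-\varepsilon)J}.
\]
For $m>\delta n'$ we have $\binom nm\le(en/m)^m\le(2ek/\delta)^m$, since $n\le2kn'$. By Lemma~\ref{lma:far}, for large $n$ the remaining terms sum to at most
\[
\sum_{m>\delta n'}\Big(\frac{2e^2k^2}{\delta}\,e^{-J/(8dK)}\Big)^m\le\sum_{m>\delta n'}e^{-mJ/(16dK)}\le e^{-J}.
\]
The first inequality uses $J/(K\log k)\to\infty$. The second uses $J/K\to\infty$ and $n'/K\to\infty$. Hence
\[
\E_\sigma M\le\log(e^x+e^{-J})\le x+e^{-J}\le4nk\,e^{-(1-\varepsilon)J}.
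\]
Dividing by $n$ proves the first claim. The second follows because $\log k=o(J)$ and $\varepsilon$ is arbitrary.
\end{proof}

\section{Minimax Lower Bound}
\label{sec:conv}

The converse needs no relation between $J$ and $k$.

\begin{theorem}
\label{thm:lower}
If $K=O(1)$ and $J\to\infty$, then $\Risk_d^*\ge e^{-(1+o(1))J}$.
\end{theorem}

Let $\Theta'$ be the set of assignments whose community sizes all lie in $\{n'-1,n',n'+1\}$. Since $\eta\ge1/n'$, we have $\Theta'\subseteq\Theta$. Let
\[
\beta\eqDef\min\Big\{\int\min(P_\sigma,P_\tau):\ \sigma,\tau\in\Theta',\ \dH(\sigma,\tau)=1\Big\}.
\]
The first lemma reduces estimation to testing the label of one node, and the second bounds the error of that test. They are proved in Appendices~\ref{app:reduce} and~\ref{app:test}.

\begin{lemma}
\label{lma:reduce}
For large $n$, $\Risk_d^*\ge\beta/20$.
\end{lemma}

\begin{lemma}
\label{lma:test}
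$\beta\ge\exp\big(-J_{n'+1}-\sqrt{2KJ_{n'+1}}\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By \eqref{eq:Js} and by \eqref{eq:stable} with $s=n'-1$, we have $J_{n'+1}\asymp J$. Hence $\sqrt{2KJ_{n'+1}}=o(J)$, and the two lemmas give the claim.
\end{proof}

\section{Discussions}
\label{sec:disc}

In a weighted or labeled $d$-{\hSBM}, the laws $f_1,\ldots,f_{\kappa_d}$ are arbitrary densities with respect to a $\sigma$-finite measure. Section~IX of \cite{CLW} conjectures that the minimax exponent is still \eqref{eq:J}, with $I(i,j)$ the R\'enyi divergence between $f_i$ and $f_j$.

We used the Bernoulli form only to check $K=O(1)$ in the proof of the Main Theorem. Every other step holds as written once $\int$ is read as an integral. The densities may have different supports, because each likelihood ratio is used only under a law for which it is almost surely defined. So Theorem~\ref{thm:general} holds for arbitrary weight distributions, and the conjecture is true whenever the divergences are bounded and $J/\log k\to\infty$. For graphs, results of this kind appear in \cite{XJL,ADL}.

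The argument does not address whether the rate can be attained in polynomial time throughout this larger range of $k$.

\appendices

\section{Proof of Lemma~\ref{lma:near}}
\label{app:near}

Let $W$ be the set of nodes on which $\sigma$ and $\tau$ agree. Once $\eta\le\delta$, it contains at least $s\eqDef\lfloor(1-2\delta)n'\rfloor$ nodes of each label. For $v\notin W$, apply \eqref{eq:count} with $a=\sigma(v)$ and $b=\tau(v)$. By monotonicity, the hyperedges formed by $v$ and $d-1$ nodes of $W$ contribute at least $J_s$ to $D(\sigma,\tau)$. Different nodes $v$ give disjoint families of hyperedges, so $D(\sigma,\tau)\ge J_s\,\dH(\sigma,\tau)$.

The factor in \eqref{eq:stable} tends to $(1-\varepsilon/d)^{d-1}>1-\varepsilon$. Hence $J_s\ge(1-\varepsilon)J_{n'+1}\ge(1-\varepsilon)J$ for large $n$. \qed

\section{Proof of Lemma~\ref{lma:far}}
\label{app:far}

Since $ye^{-y}\le1-e^{-y}\le y$ for $y\ge0$, the squared $L^2$ distance
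\[
\int\big(\sqrt{f_i}-\sqrt{f_j}\big)^2=2\big(1-e^{-I(i,j)/2}\big)
\]
lies between $I(i,j)/K$ and $I(i,j)$. The triangle inequality in $L^2$ therefore gives
\begin{equation}
\label{eq:triangle}
I(i,j)\le2K\big(I(i,l)+I(j,l)\big)\qquad\text{for all }i,j,l.
\end{equation}

Call a pair of nodes $\{u,v\}$ a \emph{conflict} if exactly one of $\sigma,\tau$ gives $u$ and $v$ the same label. Let $\mathcal E_{uv}$ be the set of hyperedges that meet $\{u,v\}$. We claim that every conflict satisfies
\begin{equation}
\label{eq:conflict}
\sum_{\ed\in\mathcal E_{uv}}D_\ed(\sigma,\tau)\ge\frac{J}{4K}.
\end{equation}
By the symmetry between $\sigma$ and $\tau$, assume that $\tau(u)=\tau(v)$ and $\sigma(u)\ne\sigma(v)$. Let $\rho$ be the transposition of the nodes $u$ and $v$, and let $\sigma'\eqDef\sigma\circ\rho\in\Theta$. Then $\sigma'$ differs from $\sigma$ exactly at $u$ and $v$. Since $\tau\circ\rho=\tau$, we also have $D_\ed(\sigma',\tau)=D_{\rho(\ed)}(\sigma,\tau)$. Lemma~\ref{lma:near} with $\varepsilon=\frac12$, followed by \eqref{eq:triangle}, gives for large $n$
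\[
J\le D(\sigma,\sigma')=\sum_{\ed\in\mathcal E_{uv}}D_\ed(\sigma,\sigma')
\le2K\sum_{\ed\in\mathcal E_{uv}}\big(D_\ed(\sigma,\tau)+D_{\rho(\ed)}(\sigma,\tau)\big).
\]
As $\rho$ permutes $\mathcal E_{uv}$, this is \eqref{eq:conflict}.

Now take a maximal family of pairwise disjoint conflicts, say $q$ of them. A hyperedge meets at most $d$ of these pairs, so \eqref{eq:conflict} gives $D(\sigma,\tau)\ge qJ/(4dK)$. There is no conflict among the other $n-2q$ nodes. As $w$ ranges over them, $\tau(w)\mapsto\sigma(w)$ is therefore a well-defined injection, and it extends to a permutation of $[k]$. Hence $n\ell(\sigma,\tau)\le2q$, and the lemma follows. \qed

\section{Proof of Lemma~\ref{lma:reduce}}
\label{app:reduce}

Fix disjoint sets $S_1,\ldots,S_k\subseteq[n]$, each of size $\lfloor n'/2\rfloor+1$. Let $\Lambda$ be the set of $\sigma\in\Theta'$ that equal $t$ on $S_t$ for every $t$. It is nonempty because $kn'\le n<k(n'+1)$.

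Let $\sigma,\tau\in\Lambda$. The set $S_t$ makes up at least half of $\tau^{-1}(t)$, so $t$ is a most frequent value of $\sigma$ on $\tau^{-1}(t)$. The identity is thus an optimal relabeling, and $n\ell(\tau,\sigma)=\dH(\tau,\sigma)$. Given any estimator $\widehat\sigma$, let $\widetilde\sigma$ be a member of $\Lambda$ nearest to it in $\ell$. By the triangle inequality,
\begin{equation}
\label{eq:project}
\dH(\widetilde\sigma,\sigma)\le2n\,\ell(\widehat\sigma,\sigma)\qquad\text{for all }\sigma\in\Lambda.
\end{equation}

Call a node \emph{movable} in $\sigma\in\Lambda$ if changing its label alone can produce another member of $\Lambda$. Choose a smallest community of $\sigma$; its size is $n'$ or $n'-1$. At least $k/2$ other communities have size at least $n'$. In the first case all $k-1$ of them do. In the second, $n\ge kn'$ shows that size $n'-1$ occurs no more often than size $n'+1$, hence at most $k/2$ times. Any node of these communities outside $\bigcup_tS_t$ can be moved to the chosen community. So for large $n$, every $\sigma\in\Lambda$ has at least $\frac k2\big(\frac{n'}2-1\big)\ge\frac n5$ movable nodes.

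Fix a node $v$. Group the members of $\Lambda$ in which $v$ is movable by their restriction to $[n]\setminus\{v\}$. Each group has at least two members. Any two distinct members $\sigma,\tau$ of a group satisfy
\[
P_\sigma\{\widetilde\sigma(v)\ne\sigma(v)\}+P_\tau\{\widetilde\sigma(v)\ne\tau(v)\}\ge\int\min(P_\sigma,P_\tau)\ge\beta,
\]
because the two events cover the sample space. So the error probability at $v$ averages at least $\beta/2$ over each group. Summing over groups and nodes, and using \eqref{eq:project},
\[
2n\sum_{\sigma\in\Lambda}\Risk_\sigma(\widehat\sigma)\ge\sum_{v\in[n]}\sum_{\sigma\in\Lambda}P_\sigma\{\widetilde\sigma(v)\ne\sigma(v)\}\ge|\Lambda|\cdot\frac n5\cdot\frac\beta2 .
\]
Hence $\Risk_\sigma(\widehat\sigma)\ge\beta/20$ for some $\sigma\in\Lambda\subseteq\Theta$. \qed

\section{Proof of Lemma~\ref{lma:test}}
\label{app:test}

Let $\sigma,\tau\in\Theta'$ differ at one node, and put $s\eqDef n'+1$. For $i\ne j$, the monotonicity of \eqref{eq:count} shows that at most $m_{ij}(s)$ hyperedges have law $f_i$ under $\sigma$ and law $f_j$ under $\tau$. Deleting the coordinates that have the same law under both leaves $\int\min(P_\sigma,P_\tau)$ unchanged. Appending independent coordinates cannot increase it. So it suffices to bound $\int\min(P,Q)$ from below, where $P$ and $Q$ are product laws with exactly $m_{ij}(s)$ coordinates of each type $(i,j)$, $i\ne j$. A coordinate of type $(i,j)$ has law $f_i$ under $P$ and law $f_j$ under $Q$.

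By \eqref{eq:Js}, $\nu\eqDef e^{J_s}\sqrt{PQ}$ is a product probability law. Under $\nu$, the variable $L\eqDef\frac12\log(P/Q)$ is a sum of independent terms $L_u$, one for each coordinate $u$. For a coordinate of type $(i,j)$,
\[
\E_\nu e^{L_u}=e^{I(i,j)/2}\int_{\{f_if_j>0\}}f_i\le e^{I(i,j)/2},
\]
and likewise $\E_\nu e^{-L_u}\le e^{I(i,j)/2}$. The inequalities $y^2\le e^y+e^{-y}-2$ and $e^y-1\le ye^y$ then give
\[
\E_\nu L_u^2\le2\big(e^{I(i,j)/2}-1\big)\le K\,I(i,j).
\]
The terms of types $(i,j)$ and $(j,i)$ have opposite means, and $m_{ij}(s)=m_{ji}(s)$. Hence $\E_\nu L=0$ and
\[
\E_\nu L^2=\sum_u\mathrm{Var}_\nu L_u\le K\sum_{i\ne j}m_{ij}(s)I(i,j)=2KJ_s.
\]
Finally, $\min(P,Q)=\sqrt{PQ}\,e^{-|L|}$ wherever $PQ>0$. By the inequalities of Jensen and Cauchy--Schwarz,
\[
\int\min(P,Q)=e^{-J_s}\,\E_\nu e^{-|L|}\ge\exp\big(-J_s-\E_\nu|L|\big)\ge\exp\big(-J_s-\sqrt{2KJ_s}\big),
\]
as required. \qed

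\end{document}
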